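\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\D{\mathcal{D}}
\def\NN{\mathcal{N}}
\def\ZZ{\mathcal{Z}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\def\Coh{\mathrm{Coh}}
\def\GL{\mathrm{GL}}

\title{A short proof of the systolic inequality for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Fan's inequality
\[
\sys(\sigma)^2\leq C\cdot\vol(\sigma)
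\]
for Bridgeland stability conditions in the distinguished component of a projective K3 surface $X$. It applies Minkowski's theorem once, to a cylinder attached to the central charge, and needs no reduction to special stability conditions. The resulting constant is smaller than Fan's and is at most $25\sqrt{|\disc\NS(X)|}$. Examples of Picard rank one show that the square root is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of Loewner says that every Riemannian two-torus carries a non-contractible loop that is short compared with its area:
\[
\sys(\T^2,g)^2\leq\frac{2}{\sqrt3}\vol(\T^2,g).
\]
Guided by mirror symmetry, Fan \cite{Fan} proposed an analogue for derived categories of Calabi--Yau manifolds. A Bridgeland stability condition takes the place of the metric, semistable objects take the place of closed geodesics, and length is measured by the central charge.

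\begin{Def}[\cite{Fan, FKY}]\label{def:sysvol}
For a stability condition $\sigma$ with central charge $\ZZ$, put
\begin{align*}
\sys(\sigma)&\coloneqq\inf\{|\ZZ(E)|\colon E\neq0\text{ is $\sigma$-semistable}\},\\
\vol(\sigma)&\coloneqq\Big|\sum_{i,j}\chi^{i,j}\ZZ(E_i)\overline{\ZZ(E_j)}\Big|.
\end{align*}
Here the $E_i$ form a basis of the numerical Grothendieck group, and the matrix $(\chi^{i,j})$ is inverse to $(\chi(E_i,E_j))$.
\end{Def}

Throughout, $X$ is a complex projective K3 surface of Picard rank $\rho$, and
\[
\D\coloneqq\D^b\Coh(X),\qquad d\coloneqq|\disc\NS(X)|.
\]
We write $\Stab^\dagger(\D)$ for the distinguished component of the space of stability conditions \cite{BriK3}. The main result of \cite{Fan} is the following.

\begin{Thm}[{\cite[Theorems 4.1 and 4.2]{Fan}}]\label{thm:Fan}
Every $\sigma\in\Stab^\dagger(\D)$ satisfies
\[
\sys(\sigma)^2\leq\Big(\frac{((\rho+2)!)^2\,d}{2^\rho}+4\Big)\vol(\sigma).
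\]
If $\rho=1$ and $d=2n$, the constant can be replaced by $4(n+1)$.
\end{Thm}

The first goal of this article is a simpler proof of Theorem \ref{thm:Fan}. The argument yields a stronger inequality. Let $\kappa_\rho$ be the volume of the unit ball in $\R^\rho$.

\begin{Thm}[see Theorem \ref{thm:main} and Corollary \ref{cor:constants}]\label{thm:intro}
Every $\sigma\in\Stab^\dagger(\D)$ satisfies
\[
\sys(\sigma)^2\leq\frac{2\sqrt d}{\pi\kappa_\rho}\cdot\vol(\sigma).
\]
This constant is smaller than those of Theorem \ref{thm:Fan}, and smaller than $25\sqrt d$.
\end{Thm}

Here is the idea. The Mukai pairing is negative definite on $\ker\ZZ$. Since the pairing is even, a nonzero integral class whose projection to $\ker\ZZ$ has length less than $2$ has square at least $-2$, so it is the class of a semistable object. Hence the product of the ball of radius $2$ in $\ker\ZZ$ with the ellipse $\{|\ZZ|<\sys(\sigma)\}$ in $(\ker\ZZ)^\perp$ contains no nonzero lattice point. Minkowski's bound on the measure of this cylinder gives the theorem.

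The second goal is to show that little is lost in this argument. This part is not needed for the proof of Theorem \ref{thm:intro}.

\begin{Prop}[see Proposition \ref{prop:lower}]\label{prop:intro}
There are K3 surfaces of Picard rank one with $d$ arbitrarily large, and stability conditions $\sigma\in\Stab^\dagger(\D)$, such that
\[
\sys(\sigma)^2>\Big(\sqrt{\frac{d}{12}}-\frac13\Big)\vol(\sigma).
\]
\end{Prop}

In particular, no single constant works for all K3 surfaces. For $\rho=1$ our constant is $\sqrt d/\pi$, and the factor $1/\pi\approx0.318$ cannot be lowered below $1/\sqrt{12}\approx0.289$.

\subsection*{Related work}
The closest work is Fan's proof \cite[Section 4]{Fan}, which is the only earlier proof of Theorem \ref{thm:Fan} that we know. The idea of combining Minkowski's theorem with the existence of semistable objects (Theorem \ref{thm:existence} below) is his. His proof also has the following steps.
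\begin{enumerate}[label=(\alph*)]
\item A reduction to geometric stability conditions, using continuity of the systole, autoequivalences, and Bridgeland's description of $\Stab^\dagger(\D)$.
\item A reduction to central charges $\exp(\beta+i\omega)$, using estimates for the systole and the volume under the action of $\widetilde{\GL^+(2,\R)}$.
\item The construction of a cross-polytope from $\rho+2$ explicit vectors depending on $\beta$ and $\omega$, on which three inequalities are then verified.
\item A separate Diophantine approximation argument for the bound $4(n+1)$.
\end{enumerate}
The cylinder replaces (c). It is defined for every $\sigma$, so (a) and (b) disappear, and it is large enough that (d) is unnecessary. We quote the existence theorem in the same form as Fan does, and we use no result of \cite{Fan}.

The Euclidean norm obtained by reversing the sign of an indefinite form on a maximal negative subspace is the classical majorant of Hermite and Siegel. The corresponding splitting along the kernel of the central charge appears in \cite[Section 8]{BriK3}. Athreya, Fan and Lee \cite{AFL} use volumes of regions in the Mukai lattice to count semistable classes asymptotically. Systolic inequalities in other settings were proved by Haiden \cite{Hai} for symplectic tori, also by way of Minkowski's theorem, and by Kim \cite{Kim} for the $2$-Calabi--Yau categories of ADE quivers.

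\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and states the two results that the proof quotes. Section \ref{sec:K3} proves Theorem \ref{thm:intro}, and with it Theorem \ref{thm:Fan}. Section \ref{sec:lower} proves Proposition \ref{prop:intro}. Section \ref{sec:future} raises two questions.

\section{Stability conditions and lattices}
\label{sec:prelim}

\subsection{The Mukai lattice}

The Mukai vector $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}(X)}$ is an isomorphism from the numerical Grothendieck group of $\D$ onto $\NN\coloneqq\Z\oplus\NS(X)\oplus\Z$. By Riemann--Roch, it takes $-\chi$ to the pairing
\[
\big((r,D,s),(r',D',s')\big)=D\cdot D'-rs'-r's.
\]
We write $x^2=(x,x)$ and $\NN_\R=\NN\otimes\R$. The lattice $\NN$ is the orthogonal sum of $\NS(X)$ and a hyperbolic plane. It is therefore even of signature $(2,\rho)$, and its Gram matrix $G$ in any basis has $|\det G|=d$.

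\subsection{Bridgeland stability conditions}

We refer to \cite{Bri} for the definition. As in \cite{Fan}, stability conditions are numerical and satisfy the \emph{support property}: there is a norm $\|\cdot\|_0$ on $\NN_\R$ such that
\[
\|v(E)\|_0\leq|\ZZ(E)|\quad\text{for all semistable }E.
\]
(The usual constant has been absorbed into the norm.) In particular the infimum defining $\sys(\sigma)$ is attained and positive.

Extend $\ZZ$ linearly to $\NN_\R$. There are unique $a,b\in\NN_\R$ with
\[
\ZZ(x)=(a,x)+i(b,x).
\]
Write $\Omega=a+ib$ as a column vector in a basis of $\NN$. The values of $\ZZ$ on that basis form the column $G\Omega$, and the Euler form has matrix $-G$. Hence
\begin{equation}\label{eq:vol}
\vol(\sigma)=\big|(G\Omega)^TG^{-1}(G\overline\Omega)\big|=\big|(\Omega,\overline\Omega)\big|=|a^2+b^2|.
\end{equation}

The geometric input is the following theorem of Bayer and Macr\`i, which builds on work of Mukai, Yoshioka \cite{Yos}, Bridgeland \cite{BriK3} and Toda \cite{Toda}.

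\begin{Thm}[{\cite[Theorem 6.8]{BM}}]\label{thm:existence}
Suppose $v=mv_0$ for an integer $m\geq1$ and a primitive $v_0\in\NN$ with $v_0^2\geq-2$. Then for every $\sigma\in\Stab^\dagger(\D)$, the class $v$ is the Mukai vector of a $\sigma$-semistable object.
\end{Thm}

This applies to every nonzero $v\in\NN$ with $v^2\geq-2$, since then $v_0^2=v^2/m^2\geq-2$.

\subsection{Minkowski's theorem}

\begin{Thm}[{Minkowski, see \cite[Chapter III]{Cas}}]\label{thm:Minkowski}
Let $L$ be a lattice of covolume $\Delta$ in an $n$-dimensional Euclidean space. If a convex set $\cC=-\cC$ contains no nonzero point of $L$, then its Lebesgue measure is at most $2^n\Delta$.
\end{Thm}

\section{Systolic inequality for K3 surfaces}
\label{sec:K3}

\begin{Thm}\label{thm:main}
Let $X$ be a complex projective K3 surface and $\sigma\in\Stab^\dagger(\D)$. Then
\[
\sys(\sigma)^2\leq C_X\cdot\vol(\sigma),\qquad\text{where }C_X\coloneqq\frac{2\sqrt d}{\pi\kappa_\rho}.
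\]
\end{Thm}

\begin{Cor}\label{cor:constants}
The constant $C_X$ is smaller than $25\sqrt d$ and smaller than the constants in Theorem \ref{thm:Fan}. In particular, Theorem \ref{thm:Fan} holds.
\end{Cor}

\subsection{The kernel of the central charge}

Fix $\sigma\in\Stab^\dagger(\D)$, and let $P\subset\NN_\R$ be the span of $a$ and $b$. Thus $P^\perp=\ker\ZZ$. The next lemma is contained in \cite[Theorem 1.1]{BriK3}. It also follows at once from what we have already quoted.

\begin{Lem}\label{lem:kernel}
The space $P^\perp$ is negative definite of dimension $\rho$, and $P$ is a positive definite plane.
\end{Lem}

\begin{proof}
By Theorem \ref{thm:existence} and the support property, $\|x\|_0\leq|\ZZ(x)|$ for all integral $x$ with $x^2>0$. By scaling, this holds at all rational points of the open cone $\{x^2>0\}$, and by continuity it holds on the closure $\{x^2\geq0\}$ of that cone. So $P^\perp=\ker\ZZ$ is negative definite. Its dimension is at least $\rho$, and $\NN_\R$ has signature $(2,\rho)$. Both claims follow.
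\end{proof}

\subsection{A cylinder without lattice points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $x=x_++x_-$ according to $\NN_\R=P\oplus P^\perp$. By Lemma \ref{lem:kernel},
\[
\|x\|^2\coloneqq x_+^2-x_-^2
\]
defines a Euclidean norm. Its inner product differs from the Mukai pairing by the involution $x\mapsto x_+-x_-$, which has determinant $\pm1$. So $\NN$ has covolume $\sqrt{|\det G|}=\sqrt d$. Consider the symmetric convex set
\[
\cC\coloneqq\{x\in\NN_\R\colon|\ZZ(x)|<\sys(\sigma),\ \|x_-\|<2\}.
\]

Suppose that $\cC$ contains a nonzero $v\in\NN$. Then $v^2\geq-\|v_-\|^2>-4$, so $v^2\geq-2$ because $\NN$ is even. By Theorem \ref{thm:existence}, $v$ is the class of a semistable object. This contradicts $|\ZZ(v)|<\sys(\sigma)$. Hence Theorem \ref{thm:Minkowski} applies to $\cC$.

The map $\ZZ$ vanishes on $P^\perp$. In an orthonormal basis of $P$, the matrix of $\ZZ|_P\colon P\to\C=\R^2$ has rows $a$ and $b$. So $\ZZ|_P$ multiplies areas by $A\coloneqq|\det(a,b)|>0$, and by \eqref{eq:vol},
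\[
A\leq\|a\|\,\|b\|\leq\tfrac12(a^2+b^2)=\tfrac12\vol(\sigma).
\]
Thus $\cC$ is the product of an ellipse of area $\pi\sys(\sigma)^2/A$ in $P$ and a ball of radius $2$ in $P^\perp$. Theorem \ref{thm:Minkowski} gives
\[
\frac{\pi\sys(\sigma)^2}{A}\cdot2^\rho\kappa_\rho\leq2^{\rho+2}\sqrt d,
\]
and therefore
\[
\sys(\sigma)^2\leq\frac{4\sqrt d}{\pi\kappa_\rho}\,A\leq\frac{2\sqrt d}{\pi\kappa_\rho}\vol(\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constants}]
The unit ball of $\R^\rho$ contains $\{\sum|t_i|\leq1\}$, so $\kappa_\rho\geq2^\rho/\rho!$. As $d\geq1$,
\[
C_X<\frac{\rho!\sqrt d}{2^\rho}<\frac{((\rho+2)!)^2\,d}{2^\rho}+4.
\]
If $\rho=1$ and $d=2n$, then $\kappa_1=2$ and $C_X=\sqrt{2n}/\pi<4(n+1)$. Finally, $1\leq\rho\leq20$, and in this range the least value of $\kappa_\rho$ is $\kappa_{20}=\pi^{10}/10!>0.0258$. This gives $C_X<25\sqrt d$.
\end{proof}

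\section{K3 surfaces of Picard rank one: a lower bound}
\label{sec:lower}

The proof suggests where to look for a large systole. The kernel of $\ZZ$ should be spanned by a class of square $-4$, and $\ZZ(\NN)$ should be close to a hexagonal lattice. To build such examples we use two more known facts.
\begin{enumerate}[label=(\alph*)]
\item For every even $d>0$ there is a projective K3 surface with $\NS(X)=\Z H$ and $H^2=d$ \cite[Chapter 14, Section 3]{Huy}.
\item Suppose that $a,b\in\NN_\R$ span a positive definite plane, and that no class in $\NN$ of square $-2$ is orthogonal to this plane. Then one of $(a\pm ib,-)$ is the central charge of some $\sigma\in\Stab^\dagger(\D)$ \cite[Theorem 1.1]{BriK3}.
\end{enumerate}

\begin{Prop}\label{prop:lower}
Let $j\geq1$ be an integer, and suppose that $\NS(X)=\Z H$ with $H^2=d=768j^4+64j^2-4$. Then some $\sigma\in\Stab^\dagger(\D)$ satisfies
\[
\frac{\sys(\sigma)^2}{\vol(\sigma)}\geq8j^2>\sqrt{\frac d{12}}-\frac13.
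\]
\end{Prop}

\begin{proof}
The vectors
\[
e=(0,0,1),\qquad f=(1,0,-6j^2),\qquad w=(8j,H,48j^3+4j)
\]
form a basis of $\NN$, and
\begin{gather*}
e^2=0,\qquad f^2=12j^2,\qquad w^2=-4,\\
(e,f)=-1,\qquad(e,w)=-8j,\qquad(f,w)=-4j.
\end{gather*}
The plane $w^\perp$ is positive definite. Let $a,b$ be an orthonormal basis of it. The integral classes orthogonal to this plane are the multiples of $w$, and none has square $-2$. After changing the sign of $b$ if necessary, (b) gives $\sigma\in\Stab^\dagger(\D)$ with $\ZZ=(a+ib,-)$. We have $\vol(\sigma)=2$ by \eqref{eq:vol}, and
\[
|\ZZ(x)|^2=x_+^2=x^2+\tfrac14(x,w)^2\qquad\text{for all }x\in\NN_\R.
\]

Let $v=pe+qf+mw$ be the class of a nonzero semistable object. Since $\ZZ(v)\neq0$ and $\ZZ(w)=0$, the integers $p,q$ are not both zero. Hence
\begin{align*}
|\ZZ(v)|^2=|\ZZ(pe+qf)|^2&=12j^2q^2-2pq+(4jp+2jq)^2\\
&=16j^2(p^2+q^2)+(16j^2-2)pq\\
&\geq16j^2(p^2+q^2-|pq|)\geq16j^2.
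\end{align*}
This proves the first inequality. The second holds because
\[
12\big(8j^2+\tfrac13\big)^2=768j^4+64j^2+\tfrac43>d.\qedhere
\]
\end{proof}

\section{Future studies}
\label{sec:future}

\subsection*{Optimal constants}
For the surfaces of Proposition \ref{prop:lower}, the supremum of $\sys(\sigma)^2/\vol(\sigma)$ over $\Stab^\dagger(\D)$ lies between $\sqrt{d/12}-1/3$ and $\sqrt d/\pi$. Our examples depend on a class of square $-4$ in a special position. Is the supremum comparable to $\sqrt d$ for every projective K3 surface?

\subsection*{Other Calabi--Yau categories}
Besides the support property, Section \ref{sec:K3} uses only two facts about $\D$ and $\sigma$: the form $-\chi$ is symmetric and even of signature $(2,\rho)$, and every nonzero class of square at least $-2$ is represented by a semistable object. Theorem \ref{thm:main} therefore holds whenever these facts do, with $d=|\det\chi|$. For a Calabi--Yau threefold the Euler form is skew-symmetric and gives no norm on $\ker\ZZ$. Is there a substitute for the cylinder in that case?

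\end{document}
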